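\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Pt{\widetilde{\mathbb{P}}}
\def\Et{\widetilde{\mathbb{E}}}
\def\Pc{\mathbb{P}_{\mathcal C}}
\def\Ec{\mathbb{E}_{\mathcal C}}
\def\S{\mathcal{S}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\BB{\mathbf{B}}
\def\bl{\boldsymbol{\ell}}
\def\ee{\varepsilon}
\def\one{\mathbf{1}}
\newcommand{\pf}[1]{\medskip\noindent{\sc Proof#1:}\ }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title[The rate for four permutations]{The chance that four random permutations invariably generate $\S_n$ approaches its limit slowly and from above}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pemantle, Peres and Rivin showed that, with probability bounded away from zero, four random elements of $\S_n$ have no nontrivial invariant sets of a common size. We prove that for all large $n$ this probability exceeds its limit by an amount of exact order $n^{-\gamma_4}(\log n)^{-3/2}$, where $\gamma_4=0.0131\ldots$ is explicit. The same holds for the probability of invariably generating $\S_n$. The proof goes through sharp tail estimates for the least common element of independent Poisson sumsets. We also show that the generation probability for three permutations lies between two negative powers of $n$, and we find its order for two permutations.
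\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
The problem comes from the computation of Galois groups. Factoring a squarefree integer polynomial of degree $n$ modulo a random prime reveals the cycle type of a random element of its Galois group, but not the element itself. Several such samples certify that the group is $\S_n$ when they {\bf invariably generate} $\S_n$, that is, when they generate it however each one is conjugated. The main obstruction is intransitivity. Some choice of conjugates generates an intransitive group exactly when, for some $0<k<n$, every sample has an invariant set of size $k$.

Musser~\cite{Mus} asked how many samples are needed. Dixon~\cite{Dix} obtained $O(\sqrt{\log n})$, and \L uczak and Pyber~\cite{LP} obtained a large constant. To state what is now known, take $r$ independent uniform elements of $\S_n$. Let $\tau_n$ be the least $k\in[1,n-1]$ such that each has an invariant $k$-set, with $\tau_n=\infty$ if there is none. Put $q_r(n)=\P(\tau_n=\infty)$, and let $g_r(n)\le q_r(n)$ be the probability that the samples invariably generate $\S_n$.

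\begin{thm}[Pemantle, Peres and Rivin \cite{PPR}]\label{th:PPR}
$\inf_n q_4(n)>0$.
\end{thm}

Eberhard, Ford and Green~\cite{EFG2} extended this to $g_4(n)$ and proved that $q_3(n)\to0$. For $r=4$ they showed that $\P(k<\tau_n<\infty)=O(k^{-c})$ for a small $c>0$. Their estimates imply that $q_4(n)$ has a limit $q_4>0$ and that $g_4(n)\to\frac{15}{16}q_4$. Burnette~\cite{Bur} recently made these limits explicit and extended them to Ewens measures. One passes from $q_r$ to $g_r$ by showing that transitive subgroups are rare, and we use the following form of this fact.

\begin{thm}[Eberhard, Ford and Koukoulopoulos; see {\cite[Theorem 1.1]{EFK}}]\label{th:EFK}
The proportion of $\S_n$ lying in some transitive subgroup other than $\S_n$ and the alternating group is $O(n^{-0.08})$.
\end{thm}

These results do not say how far $q_4(n)$ really is from its limit, on which side of the limit it lies, or how fast $q_3(n)$ decays. The questions matter for interpreting simulations: those in \cite{PPR} could not decide whether three samples suffice.

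\subsection{Main results}
We write $X\ll Y$ for $X=O(Y)$, and $X\asymp Y$ when $X/Y$ lies between two positive constants. Constants may depend on $r$. For $r\ge2$ define
\[
\theta_r=\frac{r-1}{r\log2},\qquad \gamma_r=r(\theta_r\log\theta_r-\theta_r+1),
\]
so that $\gamma_2=0.08607\ldots$, $\gamma_3=0.00221\ldots$ and $\gamma_4=0.01310\ldots$. Our main result is a sharp quantitative form of Theorem~\ref{th:PPR}.

\begin{thm}[Main result]\label{th:main}
For all sufficiently large $n$,
\[
q_4(n)-q_4\asymp n^{-\gamma_4}(\log n)^{-3/2}
\quad\text{and}\quad
g_4(n)-\tfrac{15}{16}q_4\asymp n^{-\gamma_4}(\log n)^{-3/2}.
\]
In particular, both differences are positive.
\end{thm}

Most of the work takes place in the Poisson model. This consists of $r$ independent multisets, each containing an independent Poisson$(1/j)$ number of copies of every $j\ge1$. Let $\tau$ be the least positive integer that is a subset sum of all $r$ multisets, with $\tau=\infty$ if there is none. For $r=4$ we have $q_4=\P(\tau=\infty)$. For real $k$ put $T(k)=\P(k<\tau<\infty)$.

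\begin{thm}[Poisson result]\label{th:poisson}
Let $r\ge4$. Then
\begin{enumerate}
\item[(i)] $T(k)\asymp k^{-\gamma_r}(\log k)^{-3/2}$ for $k\ge2$;
\item[(ii)] $T(2k)/T(k)\to2^{-\gamma_r}$ as $k\to\infty$.
\end{enumerate}
\end{thm}

The same estimates apply below the threshold.

\begin{thm}[two or three permutations]\label{th:few}
There is $c>0$ such that for all large $n$,
\begin{gather*}
g_2(n)\asymp q_2(n)\asymp n^{-\gamma_2}(\log n)^{-3/2},\\
n^{-\gamma_3}(\log n)^{-3/2}\ll g_3(n)\le q_3(n)\ll n^{-c}.
\end{gather*}
\end{thm}

The upper bound for $r=2$ follows quickly from Burnette's reciprocal exchange identity~\cite{Bur} together with \cite{EFG1}, and we include it only for completeness.

\subsection{Discussion}
The two models are linked by the Feller coupling.

\begin{lem}[see \cite{ABT}]\label{lem:feller}
Let $\zeta_1,\zeta_2,\ldots$ be independent Bernoulli variables with $\E\zeta_i=1/i$. The multiset $\Pi_N$ of spacings between successive ones in $\zeta_1\cdots\zeta_N1$ is distributed as the cycle type of a uniform element of $\S_N$. In the multiset $\Pi$ of spacings of the infinite word, the multiplicities of $j=1,2,\ldots$ are independent Poisson$(1/j)$ variables.
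\end{lem}

Here is the heuristic behind the exponents. Suppose the $r$ multisets have altogether $m$ entries below $k$. There are $2^m$ selections, and the differences between the $r$ sums range over about $k^{r-1}$ values. A first common sum near $k$ therefore calls for $m\approx(r-1)\log_2k$. This is $\theta_r$ times the mean, which has probability $k^{-\gamma_r+o(1)}$. The count must also stay below its critical value at all smaller scales, and this ballot condition supplies $(\log k)^{-3/2}$.

The tail estimate alone does not give Theorem~\ref{th:main}. The Poisson model has common sums beyond $n/2$, which contribute $T(n/2)$ to $q_4(n)-q_4$. But the two models also differ just below $n/2$, by an amount that may have the same order and the opposite sign. We bound this second effect with explicit constants. Part (ii) of Theorem~\ref{th:poisson} then reduces the comparison to a numerical inequality, which holds because $\gamma_4$ is so small.

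Several ideas are borrowed. The ballot mechanism is due to Ford~\cite{For}. It was carried over to permutations in \cite{EFG1}, which is the model for Lemmas~\ref{lem:D} and~\ref{lem:upper}. Lemma~\ref{lem:complete} is the completion step of \cite{EFG2}, which goes back to Maier and Tenenbaum~\cite{MT}. Section~\ref{sec:ratio} follows the Poisson paradigm used by Green and Sawhney~\cite{GS} for one permutation and one prescribed size. We implement it with flags of subspaces as in \cite{FGK}, and a rank argument familiar from number partitioning~\cite{BCMN}. Weighting an invariant set by its reciprocal multiplicity, as in Lemma~\ref{lem:plant}, also appears in \cite{Bur}.

We do not determine the exponent for $r=3$, although we expect the lower bound in Theorem~\ref{th:few} to be the true order. Nor do we obtain an analogue of Theorem~\ref{th:main} for $r\ge5$.

\section{Estimates for the Poisson model}

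Fix $r\ge2$ and write $d=r-1$, $\theta=\theta_r$, $\gamma=\gamma_r$ and $H_j=\sum_{i\le j}1/i$. Take $r$ independent Poisson processes of rate $1$ on $(0,\infty)$, one for each \emph{colour}. We call their points \emph{parts}. A part $a$ at position $u$ has \emph{length} $|a|=j$ if $H_{j-1}<u\le H_j$, and \emph{level} $\lceil u/\log2\rceil$. The lengths realize the Poisson model.

A part of level $\ell$ has $2^{\ell-3}<|a|\le2^\ell$. Given the level, the law of its length is unimodal, and
\begin{equation}\label{eq:atom}
\max_j\P(|a|=j)\le12\cdot2^{-\ell},\qquad
\sum_j\bigl|\P(|a|=j+w)-\P(|a|=j)\bigr|\le24|w|2^{-\ell}.
\end{equation}
Since $H_j=\log j+\mathrm{const}+O(1/j)$, moving a part to the right by $\log2$ changes its length to $2|a|+O(1)$.

For a finite set $B$ of parts, let $\lambda_i(B)$ be the total length of its parts of colour $i$, and put
\[
v(B)=(\lambda_2(B)-\lambda_1(B),\ldots,\lambda_r(B)-\lambda_1(B))\in\Z^d.
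\]
Call $B$ \emph{balanced}, with \emph{value} $\lambda_1(B)$, if $B\ne\emptyset$ and $v(B)=0$. Thus $\tau$ is the least value of a balanced set.

Let $\A_t$ be the set of parts of level at most $t$, and let $\F_t$ be the $\sigma$-field it generates. Let $N_t^i$ count its parts of colour $i$, and put $N_t=|\A_t|$ and $J_t=N_t-N_{t-1}$. Define
\begin{gather*}
W_t=N_t-dt,\qquad W_t^*=\max_{0\le\ell\le t}W_\ell,\qquad \Delta_t=W_t^*+(W_t^*-W_t),\\
D_t=\{v(B):B\subseteq\A_t\},\qquad \Lambda_t=1+\sum_{\ell=1}^t2^{\ell-t}J_\ell.
\end{gather*}
The total length of $\A_t$ is at most $2^t(\Lambda_t-1)$, so $|D_t|\le(2^{t+1}\Lambda_t)^d$.

Let $\Pt$ be the law under which the processes have rate $\theta$. Under $\Pt$ the $J_\ell$ are independent Poisson$(d)$ variables, so $W$ is a centred random walk. On $\F_t$,
\begin{equation}\label{eq:tilt}
\frac{d\P}{d\Pt}=\theta^{-N_t}2^{(\theta-1)rt}=2^{-\gamma t}\theta^{-W_t}.
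\end{equation}
We write $\Pc$ and $\Ec$ for conditioning on the \emph{counts} $(N^i_\ell)_{i\le r,\,\ell\le t}$. This conditional law is the same for $\P$ and $\Pt$. Under it we regard the parts as labelled objects with independent positions. Finally, $(x)_j$ denotes a falling factorial.

\begin{lem}\label{lem:walk}
\textup{(i)} For integers $x\ge0$ and $y\le x$,
\[
\Pt(W_t^*\le x,\ W_t=y)\ll(1+x)(1+x-y)(1+t)^{-3/2},
\]
and the same holds for the walk $-W$.

\textup{(ii)} For fixed $A\ge0$ and $\eta>0$, we have $\Pt(\Delta_t\le A)\asymp t^{-3/2}$ and
\[
\Et[2^{\eta W_\ell}\mid\Delta_t\le A]\ll(1+\min(\ell,t-\ell))^{-3/2}\qquad(0\le\ell\le t).
\]
\end{lem}

\pf{}
A nondegenerate centred walk of finite variance stays at or below $x\ge0$ for $m$ steps with probability $O((1+x)m^{-1/2})$, by \cite{Koz}. Apply this to the first third of the steps with barrier $x$, and to the reversed last third with barrier $x-y$. The middle third must then have a prescribed sum, which has probability $O(t^{-1/2})$. This proves (i).

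If $W_t=0$, rotating the steps to start at a maximum gives a path with $\Delta_t=0$. Hence $\Pt(\Delta_t=0)\ge\Pt(W_t=0)/t\gg t^{-3/2}$. Conversely, $\Delta_t\le A$ forces $W_t^*\le A$ and $|W_t|\le A$. So (i) gives the matching upper bound and, on splitting at time $\ell$,
\[
\Et[2^{\eta W_\ell};\Delta_t\le A]\ll\sum_{y\le A}2^{\eta y}(1+A-y)^2(1+\ell)^{-3/2}(1+t-\ell)^{-3/2}.
\]
This proves (ii).
\done

\begin{lem}\label{lem:D}
If $1<z<2$ and $1<\rho<\min(z,2/z)$, then
\[
\Et\bigl[\rho^{\Delta_t}z^{-W_t}2^{-dt}|D_t|\bigr]\ll t^{-3/2}.
\]
\end{lem}

\pf{}
For $s\le t$ we have $|D_t|\le2^{N_t-N_s}|D_s|$, so $2^{-dt}|D_t|\ll2^{W_t-W_s}\Lambda_s^d$. Taking for $s$ a time at which $W$ is maximal bounds the expectation by a constant times
\[
\sum_{s=0}^t\Et\bigl[\Lambda_s^d(\rho/z)^{W_s};W_s=W_s^*\bigr]\;
\Et\bigl[(\rho z/2)^{-W_{t-s}};W^*_{t-s}=0\bigr].
\]
The second factor is $O((1+t-s)^{-3/2})$ by Lemma~\ref{lem:walk}.

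For the first factor, convexity gives $\Lambda_s^d\ll1+\sum_{\ell\le s}2^{\ell-s}(J_\ell)_d$. Remove the factorials by the Poisson identity $\Et[(J_\ell)_dF(J_\ell)]=d^d\,\Et F(J_\ell+d)$. If a path ends at its maximum after one step has been increased by $d$, then beforehand $W_s-W_m\ge-d$ for all $m\le s$. After time reversal, the first factor is therefore
\[
\ll\Et\bigl[(\rho/z)^{W_s};\min_{m\le s}W_m\ge-d\bigr]\ll(1+s)^{-3/2}.
\]
Summing over $s$ finishes the proof.
\done

Next we count coincidences given the counts. Call $\bl=(\ell_1,\ldots,\ell_r)\in\{0,\ldots,t\}^r$ \emph{admissible} if, for each $i$, either $\ell_i=0$ or some part of colour $i$ has level $\ell_i$. Define its \emph{weight}, and the total weight, by
\[
w(\bl)=2^{\sum_i(N^i_{\ell_i}-\ell_i)+\min_i\ell_i},\qquad
\Xi=\sum_{\bl\text{ admissible}}w(\bl).
\]

Let $\BB=(B^1,\ldots,B^j)$ be a tuple of subsets of $\A_t$, and put $v(\BB)=(v(B^\alpha))_{\alpha\le j}$. The \emph{pattern} of a part $a$ is $\omega(a)=(\one_{a\in B^\alpha})_{\alpha\le j}$. Let $U_{i,\ell}\subseteq\mathbb{Q}^j$ be the span of the patterns of the parts of colour $i$ and level at least $\ell$. Let $\ell_i^\alpha$ be the largest $\ell\ge1$ with $\dim U_{i,\ell}\ge\alpha$, or $0$ if there is none. The vectors $\bl^\alpha=(\ell_i^\alpha)_{i\le r}$ are admissible, and we call $(\bl^1,\ldots,\bl^j)$ the \emph{type} of $\BB$. Put
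\[
p(\BB)=12^{dj}\prod_{\ell=1}^t2^{-\sum_i\dim U_{i,\ell}+\dim\bigcap_iU_{i,\ell}}.
\]

\begin{lem}\label{lem:flag}
We have $\Pc(v(\BB)=y)\le p(\BB)$ for every $y$. The sum of $p(\BB)$ over the tuples of a given type is $O_j(\prod_\alpha w(\bl^\alpha))$. In particular, $\sum_\BB p(\BB)\ll_j\Xi^j$.
\end{lem}

\pf{}
A part $a$ of colour $i$ contributes $|a|\,f_i\otimes\omega(a)$ to $v(\BB)$. Here $f_2,\ldots,f_r$ are the standard basis vectors of $\Z^d$ and $f_1=-(f_2+\cdots+f_r)$. The only linear relation among the $f_i$ is $\sum f_i=0$. So the directions $f_i\otimes\omega(a)$ of the parts of level at least $\ell$ span a space of dimension $\sum_i\dim U_{i,\ell}-\dim\bigcap_iU_{i,\ell}$.

Choose a basis of directions greedily from the highest level down, and fix the lengths of all parts not chosen. The equation $v(\BB)=y$ determines the remaining lengths, of which there are at most $dj$. Now \eqref{eq:atom} gives the first claim.

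Since $\dim\bigcap_iU_{i,\ell}\le\min_i\dim U_{i,\ell}$,
\begin{equation}\label{eq:p}
p(\BB)\le12^{dj}\prod_\alpha2^{-\sum_i\ell_i^\alpha+\min_i\ell_i^\alpha}.
\end{equation}
Only $O_j(1)$ subspaces are spanned by $0$--$1$ vectors, so a type allows $O_j(1)$ systems $(U_{i,\ell})$. A space of dimension $u$ contains at most $2^u$ such vectors. Hence the number of tuples with a given system is at most
\begin{equation}\label{eq:count}
\prod_{i,\ell}\bigl(2^{\dim U_{i,\ell}}\bigr)^{N^i_\ell-N^i_{\ell-1}}=\prod_\alpha2^{\sum_iN^i_{\ell_i^\alpha}}.
\end{equation}
Multiply \eqref{eq:p} by \eqref{eq:count}.
\done

Let $\xi_{\ell,m}$ be the total weight of the admissible vectors whose second smallest coordinate (counting multiplicity) is $\ell$ and whose largest is $m$.

\begin{lem}\label{lem:weight}
There are $\ee,\eta\in(0,1)$ such that, for $0\le\ell\le m\le t$,
\[
\Et[\xi_{\ell,m}^\ee\mid W]\ll2^{W_t^*}\,2^{\eta W_\ell-\eta(m-\ell)}.
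\]
\end{lem}

\pf{}
Define $\ee'$ by $2^{\ee'}=1+(2^{d\ee}-1)/r$. As $\ee\to0$ we have $\ee'\sim d\ee/r$, so we can fix $\ee<1$ with $\eta:=\ee-\ee'>0$.

Fix a position $i_0$ for the smallest coordinate, and fix all the other coordinates. Distinct admissible values of $\ell_{i_0}\le\ell$ give distinct values of $N^{i_0}_{\ell_{i_0}}$. The corresponding weights therefore add up to at most
\begin{equation}\label{eq:group}
2^{1+W_\ell}\prod_{i\ne i_0}y_i,\qquad y_i=2^{N^i_{\ell_i}-N^i_\ell-(\ell_i-\ell)}.
\end{equation}
Given $W$, the colours are independent and uniform, so
\[
\Et[y_i^{d\ee}\mid W]=2^{\ee'(N_{\ell_i}-N_\ell)-d\ee(\ell_i-\ell)}
\le2^{\ee'(W_t^*-W_\ell)-d\eta(\ell_i-\ell)}.
\]
By H\"older's inequality, the $\ee$th power of \eqref{eq:group} has conditional mean at most
$2^{1+W_t^*+\eta W_\ell}\prod_{i\ne i_0}2^{-\eta(\ell_i-\ell)}$.
Sum over $i_0$ and the other coordinates, one of which equals $m$, using the subadditivity of $x\mapsto x^\ee$.
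\done

\section{Tail probabilities for the Poisson model and the proof of Theorem~\ref{th:poisson}(i)}

\begin{lem}\label{lem:upper}
Let $r\ge4$. There is $\rho>1$ such that, uniformly in $0<x\le1/8$ and $A\ge0$,
\[
\P(x2^t<\tau\le2^{t-3},\ \Delta_t\ge A)\ll x^{-r}\rho^{-A}2^{-\gamma t}t^{-3/2}.
\]
\end{lem}

\pf{}
On this event there is a balanced $B\subseteq\A_t$ of value $\tau$. Consider the tuples $(a_1,\ldots,a_r)$ in which $a_i\in B$ has colour $i$. The products $|a_1|\cdots|a_r|$ add up to $\tau^r>(x2^t)^r$. After any one tuple is deleted, the remaining configuration satisfies $-v(\{a_1,\ldots,a_r\})\in D_t$ and $\Delta_t\ge A-r$.

Now sum $|a_1|\cdots|a_r|$ over all tuples in $\A_t$ with these two properties, and take expectations by the Mecke formula for Poisson processes. The factor $|a_i|=j$ cancels the intensity of length $j$, which is at most $1/j$. Each point of $D_t$ arises from at most $2^t$ tuples of lengths. So the probability is at most
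\[
x^{-r}2^{-dt}\,\E\bigl[|D_t|;\Delta_t\ge A-r\bigr].
\]
Apply \eqref{eq:tilt} and Lemma~\ref{lem:D} with $z=\theta\in(1,2)$.
\done

The next two lemmas hold for every $r\ge2$. For an integer $K\ge1$, call $\A_t$ \emph{$K$-dense} if $|D_t|\ge2^{dt}/K$ and $\Lambda_t\le K$.

\begin{lem}\label{lem:lower}
There is $K$ such that, for all large $t$,
\[
\P(\A_t\text{ is $K$-dense and has no balanced subset})\gg2^{-\gamma t}t^{-3/2}.
\]
\end{lem}

\pf{}
Let $E_L$ be the event that $N_L=0$, that $W_\ell\le-dL$ for $L\le\ell\le t$, and that $W_t=-dL$. In other words, the first $L$ levels are empty and the walk made from the other $t-L$ steps has $\Delta=0$. Thus $\Pt(E_L)\gg_Lt^{-3/2}$. We work under $\Pt(\cdot\mid E_L)$, where $W_t^*=0$. Lemmas~\ref{lem:walk} and~\ref{lem:weight} give, uniformly in $L<t$,
\[
\sum_{L<\ell\le m}\Et[\xi_{\ell,m}^\ee\mid E_L]\ll2^{-\eta dL},\qquad
\Et[\Xi^\ee\mid E_L]\ll1.
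\]

A balanced set uses every colour, so all coordinates of its type exceed $L$. By Lemma~\ref{lem:flag}, the $\Pc$-probability that $\A_t$ contains one is
\[
\ll\min\Bigl(1,\sum_{L<\ell\le m}\xi_{\ell,m}\Bigr)\le\sum_{L<\ell\le m}\xi_{\ell,m}^\ee.
\]
Fix $L$ so large that, given $E_L$, this event has probability at most $1/4$.

Put $R=2^{-N_t}\#\{(B,B'):B,B'\subseteq\A_t,\ v(B)=v(B')\}$. By Cauchy--Schwarz, $|D_t|\ge2^{N_t}/R=2^{dt-dL}/R$. Signs do not affect the first claim of Lemma~\ref{lem:flag}, so $\Pc(v(B)=v(B'))\le p(B\triangle B')$ and $\Ec R\ll\Xi$. Hence $R$ is bounded in probability. So is $\Lambda_t$, because the Poisson identity and Lemma~\ref{lem:walk} give
\[
\Et[J_\ell\mid E_L]\le d\,\frac{\Pt(W^*_{t-L}=0,\ W_{t-L}=-1)}{\Pt(\Delta_{t-L}=0)}\ll1.
\]
For large $K$, the event in the lemma thus has conditional probability at least $1/2$. Finally, the density \eqref{eq:tilt} equals $2^{-\gamma t}\theta^{dL}$ on $E_L$.
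\done

\begin{lem}\label{lem:complete}
If $\A_t$ is $K$-dense, then $\P(\tau\le(K+2)2^t\mid\F_t)\ge K^{-1}(K+2)^{-2r}$.
\end{lem}

\pf{}
Choose one set $B\subseteq\A_t$ for each point of $D_t$. For each such $B$ and each integer $m\in((K+1)2^t,(K+2)2^t]$, put $j_i=m-\lambda_i(B)$. This produces at least $2^{rt}/K$ distinct vectors $(j_i)$, with coordinates in $I=(2^t,(K+2)2^t]$.

For each vector, consider the event that every colour $i$ has exactly one part with length in $I$, and that this length is $j_i$. These events are disjoint and involve only parts outside $\A_t$. Each has probability at least $(2^t(K+2)^2)^{-r}$, and each creates a balanced set of value $m$.
\done

\pf{ of Theorem~\ref{th:poisson}(i)}
For the upper bound, take $x=1/16$ and $A=0$ in Lemma~\ref{lem:upper}, and sum over $t$. For the lower bound, note that $\tau>2^{t-3}$ whenever $\A_t$ has no balanced subset. Lemmas~\ref{lem:lower} and~\ref{lem:complete} then give $T(2^{t-3})\gg2^{-\gamma t}t^{-3/2}$, and $T$ is monotone.
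\done

We close the section with the upper bounds needed for Theorem~\ref{th:few}.

\begin{lem}\label{lem:few}
Let $u(t)=\P(\A_t\text{ has no balanced subset})$. If $r=2$, then $u(t)\ll2^{-\gamma t}t^{-3/2}$. If $r=3$, then $u(t)\ll2^{-ct}$ for some $c>0$.
\end{lem}

\pf{}
For $r=2$ we use the recolouring argument of \cite{Bur}. Given the uncoloured parts, the first colour class $F$ is a uniform subset of $\A_t$. If another subset $F'$ has the same total length, then $F\triangle F'$ is balanced. For any colouring, the set of all totals is a translate of $D_t$. So at most $|D_t|$ colourings avoid balanced sets, and
\[
u(t)\le\E[2^{-N_t}|D_t|]=2^{-\gamma t}\,\Et[(2\theta)^{-W_t}2^{-t}|D_t|].
\]
Lemma~\ref{lem:D} applies with $z=2\theta=1/\log2$.

For $r=3$ we use a Foster--Lyapunov drift argument. Let $B,B'$ be independent uniform subsets of $\A_t$. For a nonempty set $I$ of colours, let $\Phi_I(t)$ be $2^{(|I|-1)t}$ times the probability, given $\F_t$, that $\lambda_i(B)-\lambda_i(B')$ is the same for all $i\in I$. Then $\Phi_{\{i\}}=1$, and $|D_t|\ge4^t/\Phi_{\{1,2,3\}}(t)$ by Cauchy--Schwarz.

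Let $\E'$ denote conditioning on $\F_t$ and on the counts at level $t+1$, and let $J_I$ be the number of new parts with colours in $I$. Two random subsets of $\A_{t+1}$ agree on all these parts with probability $2^{-J_I}$. If they disagree on one of colour $i$, then the event for $I$ requires the event for $I\setminus\{i\}$, and it determines the length of that part from the other lengths. So, for $|I|\ge2$,
\[
\E'\Phi_I(t+1)\le2^{|I|-1-J_I}\Phi_I(t)+12\sum_{i\in I}\E'\Phi_{I\setminus\{i\}}(t+1).
\]
The last term equals $24$ if $|I|=2$. It is at most $24\sum_{|I'|=2}\Phi_{I'}(t)+O(1)$ if $|I|=3$.

In both cases $\E J_I=|I|\log2>|I|-1$, so $\E2^{\mu(|I|-1-J_I)}<1$ for a small $\mu\in(0,1)$. Also $\Lambda_{t+1}=(\Lambda_t+1)/2+J_{t+1}$. By Jensen's inequality and subadditivity, for large $C$ the process
\[
V_t=\Phi_{\{1,2,3\}}(t)^\mu+C\sum_{|I|=2}\Phi_I(t)^\mu+\Lambda_t
\]
satisfies $\E[V_{t+1}\mid\F_t]\le\rho V_t+O(1)$ with some $\rho<1$. Iterating gives $\E[V_{t+b}\mid\F_t]\le\rho V_t+C'$ for all $b\ge1$, with $C'$ independent of $b$.

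Put $K=2C'/(1-\rho)$. By Lemma~\ref{lem:complete} there are $b$ and $c_0>0$ such that, on $\{V_t\le K\}$, the set $\A_{t+b}$ has a balanced subset with conditional probability at least $c_0$. Put $\beta=c_0/(2C')$. Let $F_t=1+\beta V_t$ if $\A_t$ has no balanced subset, and let $F_t=0$ otherwise. When $F_t\ne0$,
\[
\E[F_{t+b}\mid\F_t]\le
\begin{cases}
1-c_0/2+\beta\rho V_t,&V_t\le K,\\
1+\beta\frac{1+\rho}{2}V_t,&V_t>K.
\end{cases}
\]
Both bounds are at most $\rho'F_t$ for a constant $\rho'<1$. Hence $u(mb)\le\E F_{mb}\ll(\rho')^m$.
\done

\section{Computation of the limiting ratio}\label{sec:ratio}

Here $r\ge4$, and we prove Theorem~\ref{th:poisson}(ii). Fix $A\ge0$ and $x_0>0$. For $x_0\le x\le1/8$, the event $\{\tau>x2^t\}$ belongs to $\F_t$. Put
\[
Q_t(x)=\Et[\theta^{-W_t};\ \Delta_t\le A,\ \tau>x2^t].
\]

\begin{lem}\label{lem:Q}
$Q_{t+1}(x)-Q_t(x)=o(t^{-3/2})$, uniformly in $x\in[x_0,1/8]$.
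\end{lem}

\pf{ of Theorem~\ref{th:poisson}(ii)}
Fix $b\ge3$, put $x_0=2^{-b-1}$, and choose $A$ so that $x_0^{-r}\rho^{-A}\le1$ in Lemma~\ref{lem:upper}. Write $k=x2^t$ with $x_0<x\le2x_0$. That lemma, part (i) and \eqref{eq:tilt} give
\[
2^{\gamma t}T(k)=Q_t(x)-Q_t(1/8)+O(t^{-3/2}),
\]
with an implied constant independent of $b$. The same holds with $(2k,t+1)$ in place of $(k,t)$. By Lemma~\ref{lem:Q}, $|T(k)-2^\gamma T(2k)|\ll2^{-\gamma t}t^{-3/2}$ for large $k$. By part (i), this is $\ll2^{-\gamma b}T(k)$. Since $b$ is arbitrary, the result follows.
\done

To prove Lemma~\ref{lem:Q}, we replace the event $\{\tau>k\}$, where $k=x2^t$, by a quantity that behaves well under doubling. Let $h$ and $s$ be integers within $2$ of $t/10$ and $t/2$, and put $M=2^{s+h}$. Let $\chi$ be the indicator that $\A_h$ has no balanced subset. Define
\[
X=|D_h|\,2^{N_s-N_h}M^{-d}\,\#\{B\subseteq\A_t\setminus\A_s:\ v(B)\in[1,M]^d,\ \lambda_1(B)\le k\}.
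\]
Define $X^*$ with the same prefactor, but compute the cardinality after moving every part of $\A_t\setminus\A_s$ to the right by $\log2$ and replacing $M,k$ by $2M,2k$.

Call the counts \emph{$K$-good} if
\[
\Delta_t\le A,\qquad\Xi\le K,\qquad\sum_{\ell\le0.9t,\ m>h}\xi_{\ell,m}\le t^{-1/4},
\]
and each colour has at least $t/100$ parts in each of the windows of levels
\[
I_1=(0.3t,0.4t],\qquad I_2=(0.7t,0.8t],\qquad I_3=(0.8t,0.9t].
\]
Given $\Delta_t\le A$, Lemmas~\ref{lem:walk} and~\ref{lem:weight} show that $\Xi^\ee$ has bounded mean, and that the $\ee$th power of the displayed sum has mean $O(t^{-1/2})$. The window condition fails with exponentially small probability. Hence
\begin{equation}\label{eq:good}
\Pt(\text{the counts are not $K$-good}\mid\Delta_t\le A)\le O_A(K^{-\ee})+o(1).
\end{equation}

\begin{lem}\label{lem:approx}
For fixed $K$, uniformly over $K$-good counts and $x\in[x_0,1/8]$,
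\[
\Pc(\tau>k)=\Ec[\chi e^{-X}]+o(1)\qquad\text{and}\qquad\Ec|X-X^*|=o(1).
\]
\end{lem}

\pf{ of Lemma~\ref{lem:Q}}
Use the parameters $h=\lfloor t/10\rfloor$ and $s=\lfloor t/2\rfloor$ at time $t$, and the parameters $h$ and $s+1$ at time $t+1$. Let
\[
\Psi_t=\theta^{-W_t}\one_{\Delta_t\le A}\,\chi e^{-X},
\]
and define $\Psi_t^*$ likewise with $X^*$. These variables are bounded, and they vanish outside an event of probability $O(t^{-3/2})$. Apply Lemma~\ref{lem:approx} and \eqref{eq:good}, and let $K\to\infty$. This gives
\[
Q_t(x)=\Et\Psi_t^*+o(t^{-3/2}),\qquad Q_{t+1}(x)=\Et\Psi_{t+1}+o(t^{-3/2}).
\]

The prefactor in $X$ equals $|D_h|2^{W_s-W_h-2dh}$. So $\Psi_t^*$ depends on the levels in $(h,s]$ only through the endpoint and the maximum of the walk with steps $J_{h+1}-d,\ldots,J_s-d$. Insert a zero step into this list at a uniformly chosen place, and move the parts above level $s$ to the right by $\log2$. This turns $\Psi_t^*$ into $\Psi_{t+1}$.

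The new list has $m=s-h+1$ steps. Its law has density $\nu/(mp_0)$ with respect to that of $m$ independent steps, where $\nu$ is the number of zero steps and $p_0=\Pt(J_1=d)$. Thus $\Et\Psi_t^*=\Et[\Psi_{t+1}\,\nu/(mp_0)]$. The density is bounded, and by Hoeffding's inequality it is $1+O(t^{-1/3})$ outside an event of probability $O(t^{-2})$. Therefore $\Et\Psi_t^*=\Et\Psi_{t+1}+o(t^{-3/2})$.
\done

It remains to prove Lemma~\ref{lem:approx}, which we do by the method of moments. From now on the counts are fixed and $K$-good, so that $N_t=O(t)$. Constants may depend on $A$, $K$ and the order $j$ of the moment.

Call a tuple $\BB$ \emph{separated} if the sets $B^\alpha\setminus\A_h$ are distinct and nonempty. Call it \emph{generic} if all $\ell_i^\alpha>0.8t$, and all $2^j$ patterns occur in each colour in each of $I_1$ and $I_2$.

\begin{lem}\label{lem:generic}
The sum of $p(\BB)$ over the separated $j$-tuples that are not generic is $o(1)$.
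\end{lem}

\pf{}
Call an admissible vector \emph{low} if all its coordinates are at most $h$, and \emph{high} if they all exceed $0.8t$. We first show that the other vectors have total weight $o(1)$. Those whose second smallest coordinate is at most $0.9t$ contribute at most $t^{-1/4}$. In each remaining one, raise the smallest coordinate to the last level in $I_3$ occupied by its colour. This map is at most $(t+1)$-to-one, and it multiplies the weight by at least $2^{t/100}$. So these vectors contribute at most $(t+1)2^{-t/100}K$.

By Lemma~\ref{lem:flag}, we may therefore restrict attention to types consisting of $u$ high and $j-u$ low vectors. For such a type, $U_{i,\ell}$ is a single space $U_i$ of dimension $u$ throughout $h<\ell\le0.8t$. Separation gives $u\ge1$.

If the $U_i$ are not all equal, then \eqref{eq:p} improves by a factor $O(2^{-0.7t})$. If some colour shows fewer than $2^u$ patterns in $I_1$ or in $I_2$, then \eqref{eq:count} improves by a factor $O((1-2^{-u})^{t/100})$. Both classes of tuples contribute $o(1)$.

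In the remaining case the common space $U$ contains $2^u$ vectors from $\{0,1\}^j$. Choose $u$ coordinates that parametrize $U$. Every other coordinate is a linear form taking only the values $0$ and $1$ on $\{0,1\}^u$. Such a form is either zero or one of the chosen coordinates. Since $U$ contains all patterns above level $h$, either possibility contradicts separation. Hence $u=j$, and the tuple is generic.
\done

\pf{ of Lemma~\ref{lem:approx}}
\emph{Step 1: boundary effects.} Uniformly in $y\in\Z^d$,
\begin{equation}\label{eq:edge}
\Ec\#\{B\subseteq\A_t:\ B\not\subseteq\A_h,\ v(B)=y,\ |\lambda_1(B)-k|\le M\}=o(1).
\end{equation}
Indeed, Lemma~\ref{lem:generic} with $j=1$ disposes of the sets that are not generic. For a generic $B$, apply \eqref{eq:atom} to a highest part of each colour. Each value of $(\lambda_1(B),\ldots,\lambda_r(B))$ then has probability at most $12\cdot2^{-0.8t}p(B)$. Since $M\ll2^{0.6t}$, this proves \eqref{eq:edge}.

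Put $G=t^22^s$. For large $t$ this exceeds the total length of $\A_s$, and $G=o(M)$. Call $B\subseteq\A_t\setminus\A_s$ \emph{borderline} if changing $\lambda_1(B)$ and the coordinates of $v(B)$ by at most $G$ can change whether $B$ is counted in $X$. Let $\partial$ be $2^{N_s}M^{-d}$ times the number of borderline sets.

Extend each borderline set by all $2^{N_s}$ subsets of $\A_s$. Each extension either has $v$ among the $O(GM^{d-1})$ points near the boundary of $[1,M]^d$, or is counted in \eqref{eq:edge} for one of $O(M^d)$ values of $y$. Lemma~\ref{lem:flag} and \eqref{eq:edge} give $\Ec\partial=o(1)$.

Moving parts by $\log2$ doubles each $\lambda_i(B)$ up to an error $O(t)$. Since $|D_h|\le2^{N_h}$, we get $|X-X^*|\le\partial$. This proves the second assertion of the lemma.

\smallskip
\emph{Step 2: the variables to be counted.} Using only the lengths in $\A_h$, choose one subset of $\A_h$ representing each point of $D_h$. Call $B\subseteq\A_t$ \emph{eligible} if $B\cap\A_h$ is a chosen subset, $B\not\subseteq\A_h$, and $\lambda_1(B\setminus\A_s)\le k$. Let $Z_y$ be the number of eligible sets with $v(B)=y$.

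For large $t$ the total length of $\A_h$ is below $k$. So by \eqref{eq:edge}, the events $\{\tau>k\}$ and $\{\chi=1,\ Z_0=0\}$ differ with probability $o(1)$. Distinct sets counted by $Z_0$ differ outside $\A_h$, so $(Z_0)_j$ counts the separated eligible tuples with $v(\BB)=0$.

Put $L=2^{2h}$, and for $P\in\{L,M\}$ put $Y_P=P^{-d}\sum_{y\in[1,P]^d}Z_y$. Lemma~\ref{lem:flag} gives $\Ec Y_P^j=O(1)$ for every $j$. There are $|D_h|2^{N_s-N_h}$ subsets of $\A_s$ that meet $\A_h$ in a chosen subset, so $|Y_M-X|\le\partial$.

\smallskip
\emph{Step 3: moving the target.} Let $0\le\phi\le1$ and $y\in\Z^{dj}$. Consider two cases:
\begin{enumerate}
\item[(a)] $\|y\|_\infty\le L$, and $\phi$ does not depend on the lengths at levels in $I_1$;
\item[(b)] $\|y\|_\infty\le M$ and $\phi=1$.
\end{enumerate}
We claim that in either case, uniformly in $y$,
\begin{equation}\label{eq:move}
\Ec\bigl[\phi\cdot\#\{\text{separated eligible }\BB:v(\BB)=y\}\bigr]=\Ec[\phi\,(Z_0)_j]+o(1).
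\end{equation}
By Lemma~\ref{lem:generic}, only generic tuples matter on either side. Fix one. For each $\alpha\le j$ and each colour $i\ge2$, choose a part of colour $i$ that belongs to $B^\alpha$ alone. Take these parts from $I_1$ in case (a), and from $I_2$ in case (b).

If $z\in\Z^{dj}$ lists their lengths, then $v(\BB)=z+v'$, where $v'$, $\phi$ and eligibility do not involve $z$. The greedy basis in Lemma~\ref{lem:flag} lies above level $0.8t$, so every atom of $v'$ is at most $p(\BB)$. By \eqref{eq:atom}, the contributions of $\BB$ to the two sides of \eqref{eq:move} differ by at most
\[
p(\BB)\sum_w\bigl|\Pc(z=w+y)-\Pc(z=w)\bigr|\ll2^{-t/10}p(\BB).
\]
Summing over $\BB$ proves the claim.

\smallskip
\emph{Step 4: moments.} Expand a product of $j$ factors, each equal to $Y_L$ or $Y_M$, as a sum over tuples. At most $2^{N_h}$ sets agree with a given one outside $\A_h$. So the tuples that are not separated contribute $O(2^{N_h}L^{-d})=O(2^{-dh})$ in expectation.

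By case (b) of \eqref{eq:move}, each of $\Ec Y_L^2$, $\Ec Y_LY_M$ and $\Ec Y_M^2$ equals $\Ec(Z_0)_2+o(1)$. Thus $\Ec(Y_L-Y_M)^2=o(1)$. It follows that $\Ec|Y_L-X|=o(1)$ and $\Ec X=O(1)$.

Now fix $C$ and take $\phi=\chi\one_{X\le C}$, which is allowed in case (a). We obtain
\[
\Ec[\phi\,(Z_0)_j]=\Ec[\phi Y_L^j]+o(1)=\Ec[\phi X^j]+o(1).
\]
The last step holds because $\phi\cdot(Y_L^j-X^j)$ tends to zero in probability and is bounded in $L^2$. By the Bonferroni inequalities, for every fixed $m$,
\[
\bigl|\Ec[\phi\one_{Z_0=0}]-\Ec[\phi e^{-X}]\bigr|\le2C^m/m!+o(1).
\]
Let $m\to\infty$ and then $C\to\infty$, using $\Pc(X>C)\ll1/C$. This completes the proof of Lemma~\ref{lem:approx}, and with it that of Theorem~\ref{th:poisson}.
\done

\section{Random permutations}

We use the notation of Lemma~\ref{lem:feller}. Let $\Pi_N^-$ be the multiset of spacings in $\zeta_1\cdots\zeta_N$. It has total less than $N$, and it is contained in $\Pi$ and in $\Pi_{N'}$ for every $N'\ge N$.

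\begin{lem}\label{lem:compare}
Let $k,N\ge1$ be integers. Let $F\ge0$ be a bounded function of a multiset that depends only on the entries at most $k$, and does not increase when entries are added. Then
\[
\E F(\Pi_N)\le\E F(\Pi_N^-)\le(1+2k/N)\,\E F(\Pi),
\]
and, for either sign $\sigma$,
\[
\E[F(\Pi_N);\ \operatorname{sgn}\Pi_N=\sigma]\ge\tfrac12\bigl(1-8\sqrt{k/N}\bigr)\E F(\Pi).
\]
\end{lem}

\pf{}
Let $E_M$ be the event that all spacings in $1\zeta_{M+1}\zeta_{M+2}\cdots$ exceed $k$. Let $e_m(M)$ be the probability that the first $m$ of them do. We show by induction on $m$ that $e_m(M)\ge M/(M+2k)$ for all $M$. This is clear for $m=0$, and
\[
e_{m+1}(M)=\sum_{y>M+k}\frac{M\,e_m(y)}{y(y-1)}
\ge\sum_{y>M+k}\frac{M}{(y+k-1)(y+k)}=\frac{M}{M+2k},
\]
because $(y-1)(y+2k)\le(y+k-1)(y+k)$. Hence $\P(E_M)\ge M/(M+2k)$. The event $E_N$ is independent of $\Pi_N^-$, and on it $F(\Pi)=F(\Pi_N^-)$. This proves the upper bound.

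For the lower bound we may assume $\delta:=\sqrt{k/N}<1/8$. Take $M=\lceil\delta N\rceil\le2\delta N$ and condition on $\zeta_1,\ldots,\zeta_M$. If $E_M$ occurs and $\zeta_i=0$ for $N-k<i\le N$, then $F(\Pi_N)=F(\Pi_M^-)$. These conditions fail with probability at most $2k/M+k/N\le2\delta+\delta^2$.

The sign is determined by the parity of $\zeta_{M+1}+\cdots+\zeta_N$, whose bias is $\prod_{M<i\le N}(1-2/i)\le4\delta^2$. So the conditions hold and the sign is $\sigma$ with probability at least $\frac12-2\delta-3\delta^2\ge\frac12-4\delta$. Finally, $\E F(\Pi_M^-)\ge\E F(\Pi)$.
\done

The event $\{\tau_n=k\}$ is not monotone, but it can be reduced to a monotone function by singling out the invariant sets. Write $\pi_k=\P(\tau=k)$.

\begin{lem}\label{lem:plant}
For $1\le k\le n/2$ and each $\boldsymbol\sigma\in\{\pm1\}^r$,
\begin{gather*}
\P(\tau_n=k)\le\Bigl(\frac{n+k}{n-k}\Bigr)^r\pi_k,\\
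\P(\tau_n=k,\ \text{the signs are }\boldsymbol\sigma)\ge2^{-r}\bigl(1-12r\sqrt{k/n}\bigr)\pi_k.
\end{gather*}
\end{lem}

\pf{}
For a coloured multiset, let $Z$ be the number of balanced sets of value $k$, with equal entries regarded as distinct. Put $F=0$ if there is a balanced set of smaller value, and put $F=1/\max(1,Z)$ otherwise. In each colour, $F$ satisfies the hypotheses of Lemma~\ref{lem:compare}. Moreover $\one_{\tau_n=k}=ZF$, and here $Z$ counts the $r$-tuples consisting of one invariant $k$-set for each permutation.

A given $k$-set is invariant with probability $\binom nk^{-1}$. In that case the restrictions to it and to its complement are independent and uniform. Therefore
\[
\P(\tau_n=k)=\E F(\boldsymbol\Pi'_k\cup\boldsymbol\Pi_{n-k}).
\]
Here bold type denotes one independent copy for each colour, and the two families are independent. The identity persists when the signs are prescribed. Letting $n\to\infty$ with $k$ fixed gives $\pi_k=\E F(\boldsymbol\Pi'_k\cup\boldsymbol\Pi)$.

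Now condition on $\boldsymbol\Pi'_k$ and apply Lemma~\ref{lem:compare} with $N=n-k$, one colour at a time. For the lower bound, use $8\sqrt{k/(n-k)}\le12\sqrt{k/n}$ and Bernoulli's inequality.
\done

Invariable generation requires that $\tau_n=\infty$ and that some sample be odd. These conditions are also sufficient, unless every sample lies in a transitive subgroup other than $\S_n$ and the alternating group. By Theorem~\ref{th:EFK},
\begin{equation}\label{eq:gen}
g_r(n)=\P(\tau_n=\infty,\ \text{some sample is odd})+O(n^{-0.08r}).
\end{equation}

\pf{ of Theorem~\ref{th:main}}
Let $r=4$. Let $E$ be either the sure event or the event that some sample is odd, so that $\alpha=\P(E)$ is $1$ or $15/16$. A finite $\tau_n$ is at most $n/2$, by complementation. Hence
\begin{equation}\label{eq:diff}
\P(\tau_n=\infty,E)-\alpha q_4=\alpha T(n/2)-\sum_{k\le n/2}\bigl[\P(\tau_n=k,E)-\alpha\pi_k\bigr].
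\end{equation}
By \eqref{eq:gen} and Theorem~\ref{th:poisson}(i), it suffices to show that this is $\asymp T(n/2)$. Put
\[
\kappa_0(y)=\Bigl(\frac{1+y}{1-y}\Bigr)^4-1,\qquad\kappa_1(y)=\min(1,48\sqrt y).
\]
Apply Lemma~\ref{lem:plant} to the sign patterns inside $E$ and to those outside it. The bracket in \eqref{eq:diff} then lies between $-\kappa_1(k/n)\pi_k$ and $(\kappa_0(k/n)+\frac1{16}\kappa_1(k/n))\pi_k$.

Each $\kappa\in\{\kappa_0,\kappa_1\}$ is nondecreasing and is $O(\sqrt y)$ on $[0,1/2]$. Thus
\[
\frac1{T(n/2)}\sum_{k\le n/2}\kappa(k/n)\pi_k
\le\sum_{j\ge1}\kappa(2^{-j})\,\frac{T(2^{-j-1}n)-T(2^{-j}n)}{T(n/2)}.
\]
By Theorem~\ref{th:poisson}(i), the fraction on the right is $O(2^{\gamma j}j^{3/2})$ uniformly in $n$. By part (ii) and dominated convergence, the right side tends to
\[
S(\kappa)=(2^\gamma-1)\sum_{j\ge1}\kappa(2^{-j})2^{\gamma(j-1)}.
\]

It remains to estimate these two numbers. We have $2^\gamma<1.0092$, $\kappa_0(1/2)=80$ and $\kappa_0(1/4)=544/81<6.72$. By convexity, $\kappa_0(2^{-j})\le6.72\cdot2^{2-j}$ for $j\ge2$. Therefore
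\begin{align*}
S(\kappa_0)&<0.0092\Bigl(80+\frac{6.72\cdot1.01}{1-0.505}\Bigr)<0.0092\cdot94,\\
S(\kappa_1)&<0.0092\Bigl(\sum_{j=1}^{11}1.01^{j-1}+\frac{0.75\cdot1.01^{11}}{1-1.01/\sqrt2}\Bigr)<0.0092\cdot16.
\end{align*}
So $S(\kappa_0)+S(\kappa_1)/16<0.874$ and $S(\kappa_1)<0.15$, while $0.9375\le\alpha\le1$. For all large $n$, the quantity \eqref{eq:diff} therefore lies between $0.06\,T(n/2)$ and $1.15\,T(n/2)$.
\done

\pf{ of Theorem~\ref{th:few}}
Let $r\in\{2,3\}$. If $\tau_n=\infty$, then $\boldsymbol\Pi_n^-$ contains no balanced set. Apply Lemma~\ref{lem:compare} in each colour, with $k=N=n$, to the indicator that the entries at most $n$ contain no balanced set. This gives $q_r(n)\le3^ru(\lfloor\log_2n\rfloor)$, and Lemma~\ref{lem:few} yields the upper bounds.

For the lower bounds, take $K$ from Lemma~\ref{lem:lower}, and let $t$ be maximal with $K2^t\le n/4$. Let $\mathcal G$ be the family of coloured multisets of total length at most $n/4$ with no balanced subset. If $\mathbf c$ has $c_{ij}$ entries of colour $i$ and length $j$, put $m(\mathbf c)=\prod_{i,j}j^{-c_{ij}}/c_{ij}!$. The lengths in $\A_t$ form $\mathbf c$ with probability at most $2^{-rt}m(\mathbf c)$. So Lemma~\ref{lem:lower} gives
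\[
n^{-r}\sum_{\mathbf c\in\mathcal G}m(\mathbf c)\gg n^{-\gamma}(\log n)^{-3/2}.
\]

We complete $\mathbf c\in\mathcal G$ to $r$ cycle types in $\S_n$ in two ways. In the first, each colour receives one long cycle. In the second, the first colour instead receives two cycles of distinct lengths exceeding $n/4$, which can be done in at least $n/8-1$ ways. By Cauchy's formula, each kind of completion has probability $\gg n^{-r}m(\mathbf c)$. The two kinds give opposite signs to the first permutation, so one of them makes it odd.

In either kind, an invariant set of the second permutation of size at most $n/2$ has size at most $n/4$. A common invariant size would therefore give a balanced subset of $\mathbf c$, so $\tau_n=\infty$. Distinct $\mathbf c$ have distinct completions. Summing over $\mathcal G$ and applying \eqref{eq:gen}, where $0.08r>\gamma_r$, finishes the proof.
\done

\end{document}
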